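\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bl}{\mathcal{B}\ell}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\grk}{g-rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The Blanchfield bound on the equivariant slice genus]{A short proof of the Blanchfield bound\\ on the equivariant slice genus}
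\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miller and Powell's lower bound on the equivariant slice genus of a strongly invertible knot, and we improve the bound by a factor of two. In particular, if $K$ is a genus one strongly invertible knot with $\Delta_K\neq 1$, then every equivariant connected sum of $n$ copies of $K$ has equivariant slice genus at least $n/2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{strongly invertible knot} is a pair $(K,\tau)$, where $\tau$ is a half-turn of $S^3$ about a great circle and $K$ is a $\tau$-invariant knot meeting this circle in two points. Consider the compact, connected, oriented, locally flat surfaces in $D^4$ that have boundary $K$ and are preserved by some locally linear involution $\wh\tau$ of $D^4$ extending $\tau$. The least genus of such a surface is the \emph{equivariant slice genus}, or \emph{equivariant 4-genus}, $\wt g_4(K,\tau)$.

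\subsection{The lower bounds}

Miller and Powell~\cite{MP} showed that $\wt g_4$ can be estimated using the Blanchfield pairing. We reprove their two theorems on this, each with a better constant. We begin with the application.

\begin{theorem}\label{thm:application}
Suppose that $(K,\tau)$ is strongly invertible, that $K$ has genus one, and that $\Delta_K\neq1$. Then every equivariant connected sum $(K_n,\tau_n)$ of $n$ copies of $(K,\tau)$ satisfies
\[\wt g_4(K_n,\tau_n)\geq n/2.\]
\end{theorem}

In \cite[Theorem~1.1]{MP} the bound is $n/4$, and $K$ is assumed to be algebraically slice. When $K$ is slice so is $K_n$, and hence the difference $\wt g_4-g_4$ tends to infinity along this sequence.

Equivariant connected sum and equivariant concordance of strongly invertible knots go back to Sakuma~\cite{Sakuma}. Dai-Mallick-Stoffregen~\cite{DMS} used knot Floer homology to find the first slice knots of arbitrarily large smooth equivariant 4-genus, and \cite{MP} supplied topological examples. Since then Di Prisa~\cite[Theorem~7.7]{DiPrisa} has obtained a different bound, from signature jumps defined using invariant Seifert surfaces. Ielo~\cite[Theorem~1.3]{Ielo} has combined such jumps with the Blanchfield pairing to treat surfaces in rational homology balls.

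Theorem~\ref{thm:application} follows from a general obstruction. Write $\A(K)$ for the rational Alexander module, $\Bl_K$ for its Blanchfield pairing, and $\tau_*$ for the involution of $\A(K)$ induced by $\tau$. The \emph{generating rank} $\grk U$ of a module $U$ is the least number of elements needed to generate it.

\begin{theorem}\label{thm:obstruction}
For a strongly invertible knot $(K,\tau)$, let $k$ be the maximum of $\grk N$ over the submodules $N\subseteq\A(K)$ such that $\Bl_K(x,y)=0=\Bl_K(x,\tau_*y)$ for all $x,y\in N$. Then
\[\wt g_4(K,\tau)\geq\frac{\grk\A(K)-2k}{2}.\]
\end{theorem}

This implies \cite[Theorem~1.2]{MP}, where the denominator is $4$. Our proof uses only that $\wh\tau$ is a homeomorphism extending $\tau$ and preserving the surface. So, like the original theorems, both results also apply to a surface $F$ for which $\wh\tau(F)$ is merely ambiently isotopic to $F$ rel.\ boundary.

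\subsection{The proof and its antecedents}

Given a genus $g$ surface for $K$, let $P\subseteq\A(K)$ consist of the classes that die in its exterior. We show that there is a filtration
\[0\subseteq P^\perp\subseteq P\subseteq\A(K)\]
whose middle quotient is generated by $2g$ elements. The two outer quotients are dual to one another, and for an equivariant surface $P^\perp$ is one of the submodules $N$ in Theorem~\ref{thm:obstruction}. Counting generators gives $\grk\A(K)\leq k+2g+k$.

The diagram that produces this filtration is the one traditionally used to show that a slice disc gives a metaboliser, as in \cite[Theorem~4.4]{COT}. It also appears in \cite[Proposition~5.3]{MP}, and $P^\perp$ is the counterpart of the isotropic submodule considered there. Gilmer~\cite{Gilmer} proved a closely analogous statement for the linking form of the double branched cover. The proof in \cite{MP} builds an auxiliary 4-manifold, splits a long exact sequence into free and torsion parts, and estimates these parts using a lemma from~\cite{CMP}. We need none of these steps. Inverting $t-1$, a standard device (see e.g.~\cite{BFP}), lets us work in the surface exterior itself. Recognising the isotropic submodule as exactly $P^\perp$ then replaces the estimates by duality, and this is where the factor of two is gained.

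For genus one knots the vanishing of $k$ comes, as in \cite[Proposition~3.4]{MP}, from the positivity of a sum of squares. We reach this sum without a Seifert matrix, by restricting to the fixed vectors of $\tau_*$. Forms on the fixed subspace were used by Di Prisa and by Ielo to study their signatures.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:background} sets up the Blanchfield pairing and the involution. Section~\ref{sec:genus-one} deals with genus one knots. In Section~\ref{sec:bound} we construct the filtration and deduce both theorems.

\section{Blanchfield forms, the involution, and connected sums}\label{sec:background}

Put $\Lambda:=\Q[t^{\pm1}]$ and $R:=\Lambda[(t-1)^{-1}]$. Both are PIDs with fraction field $\Q(t)$ and involution $\ol t=t^{-1}$. For a space $X$ with a given infinite cyclic cover $\wt X$, and a $\Lambda$-module $M$, we compute $H_*(X;M)$ from $C_*(\wt X;\Q)\otimes_\Lambda M$ and $H^*(X;M)$ from $\Hom_\Lambda(C_*(\wt X;\Q),M)$. With this convention Poincar\'e duality is conjugate-linear, which has no effect on generating ranks. As $\Q(t)/R$ is divisible it is an injective $R$-module, so evaluation is an isomorphism
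\begin{equation}\label{eq:ev}
\ev\colon H^1(X;\Q(t)/R)\xrightarrow{\ \cong\ }\Hom_R(H_1(X;R),\Q(t)/R).
\end{equation}

\subsection{The Blanchfield pairing over $R$}

Let $E_K$ be the exterior of an oriented knot $K$, and let $\A(K):=H_1(E_K;\Lambda)$. This module has order $\Delta_K$, which we normalise to be symmetric with $\Delta_K(1)=1$. It carries the sesquilinear, Hermitian, nonsingular pairing $\Bl_K$, with values in $\Delta_K^{-1}\Lambda/\Lambda\subseteq\Q(t)/\Lambda$~\cite{Blanchfield,Powell}. Since $\Delta_K(1)=1$ we have $\Lambda/(\Delta_K)=R/(\Delta_K)$. Therefore $\A(K)=H_1(E_K;R)$, its submodules and their generating ranks are the same over either ring, and we may regard $\Bl_K$ as taking values in $\Q(t)/R$.

The advantage of $R$ is that a product $\Sigma\times S^1$, whose circle factor maps to $t$, is $R$-acyclic: its chain complex is the mapping cone of the isomorphism $t-1$ on $C_*(\Sigma;R)$.

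\begin{lemma}\label{lem:closure}
Let $Y=E_K\cup(\Sigma\times S^1)$ be a closed oriented 3-manifold, where $\Sigma$ is a compact surface and the circle factor is a meridian of $K$. Suppose that the infinite cyclic cover of $E_K$ is extended over $Y$. Then inclusion identifies $\A(K)$ with $H_1(Y;R)$, the maps in the composite
\[\Theta\colon H_1(Y;R)\xrightarrow{\PD^{-1}}H^2(Y;R)\xrightarrow{\beta_Y^{-1}}H^1(Y;\Q(t)/R)\xrightarrow{\ev}\Hom_R(H_1(Y;R),\Q(t)/R)\]
are bijections, and $\Theta(y)(x)=\Bl_K(x,y)$. Here $\beta_Y$ is the Bockstein map of $R\to\Q(t)\to\Q(t)/R$.
\end{lemma}

\begin{proof}
Both $\Sigma\times S^1$ and $\partial E_K$ are $R$-acyclic, so $E_K\to Y$ is an isomorphism on homology and cohomology with coefficients in any $R$-module. As $\A(K)$ is torsion, $H^1(Y;\Q(t))$ and $H^2(Y;\Q(t))\cong H_1(Y;\Q(t))$ vanish, so $\beta_Y$ is invertible. Duality is natural for codimension zero inclusions, so the first map of $\Theta$ is identified with $H_1(E_K;R)\cong H_1(E_K,\partial E_K;R)\cong H^2(E_K;R)$. The other two maps are natural as well. Thus $\Theta$ can be computed in $E_K$, and does not depend on $Y$. When $Y$ is the zero-surgery, $\Theta$ is the map that defines $\Bl_K$, with $t-1$ inverted.
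\end{proof}

\subsection{The involution and connected sums}

A strong inversion $\tau$ preserves the orientation of $E_K$ and reverses the meridian. Its lifts to $\wt E_K$ therefore conjugate $t$ to $t^{-1}$. Some lift has a fixed point, and so is an involution $\wt\tau$; the other lifts are the involutions $t^j\wt\tau$. Any lift induces a conjugate-linear involution $\tau_*$ of $\A(K)$, and naturality of $\Theta$ gives
\begin{equation}\label{eq:anti}
\Bl_K(\tau_*x,\tau_*y)=\ol{\Bl_K(x,y)}.
\end{equation}
Changing the lift replaces $\tau_*$ by $t^j\tau_*$, which does not change the number $k$ in Theorem~\ref{thm:obstruction}.

The exterior of an equivariant connected sum of two knots is the union of their exteriors along a meridional annulus, and the involution restricts to the given one on each piece. The annulus is $R$-acyclic, so by Mayer-Vietoris the Alexander module and the map $\Theta$ split as direct sums. A lift of the involution restricts to some lift on each piece. By induction, any equivariant connected sum $(J,\tau)$ of knots $(J_i,\tau_i)$ satisfies
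\begin{equation}\label{eq:sum}
(\A(J),\Bl_J,\tau_*)\cong\bigoplus_i\big(\A(J_i),\Bl_{J_i},t^{j_i}(\tau_i)_*\big)
\end{equation}
for some integers $j_i$. We allow arbitrary $j_i$ below, so the choices made in forming the sum will not matter. Nor do the orientations of the summands, since $\tau_i$ identifies $(J_i,\tau_i)$ with its reverse.

\section{The Blanchfield pairing of a genus one knot}\label{sec:genus-one}

In this section we do the algebra needed to apply Theorem~\ref{thm:obstruction} to sums of genus one knots.

\begin{proposition}\label{prop:genus-one}
Let $(K,\tau)$ be a genus one strongly invertible knot with $\Delta_K\neq1$. Equip $\A(K)^n$ with the pairing $\Bl:=\bigoplus_i\Bl_K$ and the involution $\sigma:=\bigoplus_i t^{j_i}\tau_*$, for any integers $j_1,\dots,j_n$. Then $\grk\A(K)^n=n$, and the only submodule $N$ with $\Bl(x,y)=0=\Bl(x,\sigma y)$ for all $x,y\in N$ is $N=0$.
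\end{proposition}

\begin{proof}
We have $\Delta_K=a(t+t^{-1})+1-2a$ for a nonzero integer $a$. Hence $\dim_\Q\A(K)=2$, and $t+t^{-1}$ acts as the scalar $2-1/a$. The element $u:=t-t^{-1}$ acts invertibly, because its square acts as $(1-4a)/a^2\neq0$. It anticommutes with each involution $t^j\tau_*$, and so interchanges the $(+1)$- and $(-1)$-eigenspaces. These eigenspaces are therefore lines.

Let $e$ span the fixed line of $\tau_*$. Then $e,ue$ is a $\Q$-basis, so $e$ generates $\A(K)$. It follows that $\A(K)\cong\Lambda/(\Delta_K)$, that $\grk\A(K)^n=n$, and, by nonsingularity, that $b:=\Bl_K(e,e)\neq0$.

The involution $t^{2m}\tau_*$ fixes $t^me$, whose self-pairing is $b$. The involution $t^{2m+1}\tau_*$ fixes $t^m(1+t)e$, whose self-pairing is $(2+t+t^{-1})b=(4-1/a)b$. Since $4-1/a>0$, for every $j$ each nonzero vector fixed by $t^j\tau_*$ has self-pairing a positive rational multiple of $b$. Adding over the coordinates, we see that
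\begin{equation}\label{eq:definite}
\Bl(z,z)\neq0\quad\text{whenever }\sigma z=z\neq0.
\end{equation}

Now let $N$ be as in the statement, let $x\in N$, and put $z:=x+\sigma x$. By hypothesis $\Bl(x,x)$ and $\Bl(x,\sigma x)$ vanish. So do their conjugates, which are $\Bl(\sigma x,\sigma x)$ and $\Bl(\sigma x,x)$ by~\eqref{eq:anti}. Thus $\Bl(z,z)=0$, and $z=0$ by~\eqref{eq:definite}. So $N$ lies in the $(-1)$-eigenspace of $\sigma$. Then $uN\subseteq N$ lies in both eigenspaces, whence $uN=0$ and $N=0$.
\end{proof}

\section{The bound on the equivariant 4-genus}\label{sec:bound}

\subsection{The filtration determined by a surface}

No symmetry is needed in this subsection. Let $F\subseteq D^4$ be a compact, connected, oriented, locally flat surface of genus $g$ with boundary $K$. By \cite[\S9.3]{FQ}, $F$ has a normal bundle, which is trivial because $F$ is oriented and has boundary. Its exterior $X$ is a compact 4-manifold with boundary $Y=E_K\cup(F\times S^1)$, and has the homotopy type of a finite complex (see~\cite{FNOP}). By excision, $H_i(X;\Z)\cong H_{i+1}(D^4,X;\Z)\cong H_{i-1}(F;\Z)$ for $i\geq1$. So $H_1(X;\Z)\cong\Z$ is generated by a meridian, and $b_2(X)=2g$. In particular the infinite cyclic cover of $E_K$ extends over $X$, and Lemma~\ref{lem:closure} applies to $Y$. Define
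\[P:=\ker\big(\A(K)\to H_1(X;R)\big),\qquad P^\perp:=\{y\in\A(K)\mid\Bl_K(x,y)=0\text{ for all }x\in P\}.\]

\begin{proposition}\label{prop:filtration}
We have $P^\perp\subseteq P$, and
\[\grk(P/P^\perp)\leq2g,\qquad\grk(\A(K)/P)=\grk P^\perp.\]
\end{proposition}

\begin{proof}
The following diagram commutes up to sign, by naturality of the Bockstein map and of Poincar\'e-Lefschetz duality.
\[\begin{tikzcd}
H^1(X;\Q(t)/R)\arrow[r,"\beta_X"]\arrow[d] & H^2(X;R)\arrow[r,"\PD","\cong"']\arrow[d] & H_2(X,Y;R)\arrow[d,"\partial"]\\
H^1(Y;\Q(t)/R)\arrow[r,"\beta_Y","\cong"'] & H^2(Y;R)\arrow[r,"\PD","\cong"'] & \A(K)
\end{tikzcd}\]
Use \eqref{eq:ev} to view the left hand column as consisting of homomorphisms to $\Q(t)/R$. By Lemma~\ref{lem:closure}, the bottom row sends $\Bl_K(-,y)$ to $y$. Since $\Q(t)/R$ is injective, a homomorphism on $\A(K)$ factors through $H_1(X;R)$ if and only if it vanishes on $P$. So the image of $H^1(X;\Q(t)/R)$ in $\A(K)$ is $P^\perp$. The image of $H^2(X;R)$ in $\A(K)$ is the image of $\partial$, which is $P$. Hence $P^\perp\subseteq P$, and $\coker\beta_X$ surjects onto $P/P^\perp$.

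By the Bockstein sequence, $\coker\beta_X$ embeds in $H^2(X;\Q(t))$. Being finitely generated, it is free of rank at most $\dim_{\Q(t)}H^2(X;\Q(t))$. This dimension is at most $b_2(X)=2g$. Indeed, setting $t=1$ in a finite free complex that computes $H^*(X;\Lambda)$ gives one that computes the untwisted groups $H^*(X;\Q)$, and doing so cannot increase the rank of any differential. Thus $\grk(P/P^\perp)\leq2g$.

Finally, $\Theta$ restricts to a conjugate-linear bijection from $P^\perp$ to $\Hom_R(\A(K)/P,\Q(t)/R)$. The latter module is isomorphic to $\A(K)/P$, because $\A(K)/P$ is a finite sum of modules $R/(f)$ with $f\neq0$, and $\Hom_R(R/(f),\Q(t)/R)\cong R/(f)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:application} and~\ref{thm:obstruction}}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $F$ be a genus $g$ surface as above, preserved by a homeomorphism $\wh\tau$ of $D^4$ that extends $\tau$. Then $\wh\tau$ restricts to a homeomorphism of $D^4\sm F\simeq X$, and $\wt\tau$ extends to a lift of it to the infinite cyclic cover. This lift induces a conjugate-linear automorphism of $H_1(X;\Lambda)$, and hence of $H_1(X;R)$, that is compatible with $\tau_*$. Therefore $\tau_*(P)=P$.

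If $x,y\in P^\perp$, then $y$ and $\tau_*y$ both lie in $P$ by Proposition~\ref{prop:filtration}, so $\Bl_K(x,y)=0=\Bl_K(x,\tau_*y)$. Hence $\grk P^\perp\leq k$. Generating rank is subadditive in extensions, so the same proposition gives
\[\grk\A(K)\leq\grk P^\perp+\grk(P/P^\perp)+\grk(\A(K)/P)\leq k+2g+k.\qedhere\]
\end{proof}

Theorem~\ref{thm:application} is the case $m=1$ of our last result, which doubles the bound in \cite[Theorem~5.7]{MP}.

\begin{theorem}
Let $(J_1,\tau_1),\dots,(J_m,\tau_m)$ be genus one strongly invertible knots whose Alexander polynomials are distinct and not equal to $1$. If $(J,\tau)$ is an equivariant connected sum in which $(J_i,\tau_i)$ occurs $n_i$ times, with no other summands, then $\wt g_4(J,\tau)\geq\frac12\max_i n_i$.
\end{theorem}

\begin{proof}
By \eqref{eq:sum}, $\A(J)=\bigoplus_i\A(J_i)^{n_i}$, and each summand, with its pairing and involution, is as in Proposition~\ref{prop:genus-one}. In particular $\grk\A(J)\geq\max_i n_i$. The polynomials $\Delta_{J_i}$ are distinct, so $t+t^{-1}$ acts on the summands by distinct scalars. Every submodule is therefore the sum of its intersections with them, and Proposition~\ref{prop:genus-one} shows that $k=0$. Now apply Theorem~\ref{thm:obstruction}.
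\end{proof}

\begin{thebibliography}{FNOP19}

\bibitem[Bla57]{Blanchfield}
R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. (2) \textbf{65} (1957), 340--356.

\bibitem[BFP16]{BFP}
M.~Borodzik, S.~Friedl, and M.~Powell, \emph{Blanchfield forms and Gordian distance}, J. Math. Soc. Japan \textbf{68} (2016), 1047--1080.

\bibitem[CMP21]{CMP}
J.~C. Cha, A.~N. Miller, and M.~Powell, \emph{Two-solvable and two-bipolar knots with large four-genera}, Math. Res. Lett. \textbf{28} (2021), 331--382.

\bibitem[COT03]{COT}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

\bibitem[DMS23]{DMS}
I.~Dai, A.~Mallick, and M.~Stoffregen, \emph{Equivariant knots and knot Floer homology}, J. Topol. \textbf{16} (2023), 1167--1236.

\bibitem[DP24]{DiPrisa}
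A.~Di Prisa, \emph{Equivariant algebraic concordance of strongly invertible knots}, J. Topol. \textbf{17} (2024), e70006.

\bibitem[FNOP19]{FNOP}
S.~Friedl, M.~Nagel, P.~Orson, and M.~Powell, \emph{A survey of the foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

\bibitem[FQ90]{FQ}
M.~H. Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series, vol.~39, Princeton University Press, 1990.

\bibitem[Gil82]{Gilmer}
P.~M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982), 191--197.

\bibitem[Iel26]{Ielo}
G.~E. Ielo, \emph{Equivariant signature jumps on the equivariant $\Q$-concordance group}, arXiv:2612.04652.

\bibitem[MP23]{MP}
A.~N. Miller and M.~Powell, \emph{Strongly invertible knots, equivariant slice genera, and an equivariant algebraic concordance group}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 2025--2053. Statement numbers refer to arXiv:2208.11571.

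\bibitem[Pow16]{Powell}
M.~Powell, \emph{Twisted Blanchfield pairings and symmetric chain complexes}, Q. J. Math. \textbf{67} (2016), 715--742.

\bibitem[Sak86]{Sakuma}
M.~Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, Tokyo, 1986, pp.~176--196.

\end{thebibliography}

\end{document}
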